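\documentclass[preprint]{revtex4-1}
\usepackage{bm,amssymb,amsmath}

\begin{document}

\title{The Rate of Dynamical Fermionization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the momentum distribution of an expanding 1D Bose gas approaches its distribution of rapidities. For any repulsive coupling, any atom number, and any initial state of finite size and energy, we prove an explicit bound on the difference. The bound holds at all times and survives the thermodynamic limit. It falls first as $1/t$ and then as $1/t^2$, and both powers are optimal. When the initial density has a finite fourth moment we also find the exact leading correction, which falls as $1/t^3$ and is set by the repulsion between nearby rapidities. In the Tonks-Girardeau (T-G) limit we prove a $1/t^3$ bound with a constant independent of the atom number.
\end{abstract}

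\maketitle

The rapidities of an integrable gas label its eigenstates and are conserved by its dynamics. They differ from the momenta of the atoms, but the two distributions merge when the gas expands in one dimension~\cite{sutherland,rigol,minguzzi}. Wilson {\it et al.}~\cite{wilson} observed this dynamical fermionization close to the T-G limit, and found agreement with hard-core boson simulations of tubes holding up to 26 atoms. Expansion in 1D has since become a standard way to measure rapidities, also at finite coupling and far from equilibrium~\cite{malvania,dubois,horvath,zhang}. Every such measurement stops after a finite time, and so carries a systematic error.

We have bounded this error for the Lieb-Liniger gas~\cite{lieb} at every repulsive coupling, and have found its exact form at long times. The initial state need not be in equilibrium, and the trap need not be harmonic. We make no hydrodynamic or local density approximation. All results are analytic, with proofs in the Supplemental Information (SI).

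The infinite-time limit has previously been derived by stationary phase at fixed atom number, for the harmonically trapped T-G gas~\cite{minguzzi} and for finite coupling~\cite{jukic09,campbell}. It has been extended to anyons and spinor gases~\cite{delcampo,alam,patu}. Less is known about the approach to the limit. Its time scale has been estimated~\cite{campbell,dupays} and studied numerically for hard-core bosons~\cite{rigol,xu}. The results closest to ours are the $t^{-3}$ decay of the interaction energy, found by Juki\'c {\it et al.}~\cite{jukic08}, and the same decay of the $k^{-4}$ momentum tail of a T-G gas released from a harmonic trap~\cite{minguzzi}. Each concerns a single number. We know of no earlier finite-time bound on the distribution, no proof of convergence that is uniform in the atom number, and no formula for the correction to the whole distribution.

We consider $N\ge2$ bosons that evolve on the line, for $t>0$, under
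\begin{equation}\label{H}
H=\frac12\sum_{j}p_j^2+c\sum_{j<l}\delta(x_j-x_l),\qquad 0<c\le\infty .
\end{equation}
We set $\hbar=m=1$. To restore units, replace $t$ by $\hbar t/m$ and take $c=mg_{1D}/\hbar^2$. The momentum distribution $n_t(k)$ and the rapidity distribution $\rho(k)$ are both normalized to one. The initial state may be pure or mixed. We characterize it by its rms size $\sigma$ and its rms rapidity $\kappa$,
\begin{equation}
\sigma^2=\langle x_1^2\rangle_{t=0},\qquad \kappa^2=\frac{2\langle H\rangle}{N}=\int k^2\rho(k)\,dk .
\end{equation}
Writing $\tilde f(s)=\int e^{isk}f(k)\,dk$, we measure the error by the Fourier distance used in kinetic theory~\cite{gabetta},
\begin{equation}
d(t)=\sup_{s\neq0}\frac{|\tilde n_t(s)-\tilde\rho(s)|}{s^2}.
\end{equation}
This distance controls any measurement of finite resolution. After convolution with a Gaussian of rms width $\Delta k$, Fourier inversion shows that $n_t$ and $\rho$ differ at every $k$ by at most $d(t)/[\sqrt{2\pi}(\Delta k)^3]$.

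Our first result is that, {\it for every $N$, every $c\in(0,\infty]$, every initial state with finite $\sigma$ and $\kappa$, and every $t>0$,}
\begin{equation}\label{main1}
d(t)\le\min\left\{\frac{\sqrt2\,\sigma\kappa}{t},\ \frac{R^2}{t^2}\right\},
\qquad R=\sigma+\frac{3N}{c}.
\end{equation}
The first entry contains neither $N$ nor $c$, so it covers quasicondensates and T-G gases alike. In the thermodynamic limit $\sigma$ grows in proportion to $N$ at fixed $c$ and $\kappa$, and both entries depend only on $t/\sigma$. A given accuracy therefore requires a given expansion factor, however many atoms there are. This puts the estimate of Ref.~\cite{campbell}, a cloud size divided by a typical velocity, on a rigorous footing.

Behind Eq.~(\ref{main1}) is a two-sided inequality. Let $V(t)$ be the interaction energy per atom, which is zero for $c=\infty$, and let $X(t)=\langle x_1^2\rangle_t$. Then
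\begin{equation}\label{twosided}
V(t)\le d(t)\le V(t)+\big\langle (p_1-x_1/t)^2\big\rangle_t
=\frac{\ddot X}{2}-\frac{\dot X}{t}+\frac{X}{t^2}.
\end{equation}
The error is thus limited by the energy that remains in the frame moving with the ballistic flow. The last form shows that the measured size of the cloud supplies an error bar, with no model of the initial state.

Neither power of $t$ in Eq.~(\ref{main1}) can be improved. For arbitrarily large $\kappa t/\sigma$ there are weakly interacting condensates with $d(t)\ge\sigma\kappa/(200t)$. At any fixed $N$ and $c$ there are states with bounded $\sigma$ and $\kappa$, chosen depending on $t$, for which $t^2d(t)$ stays away from zero (see SI).

The protocol of Ref.~\cite{wilson} removes the interactions at $t_{ev}$ and images the atoms at $t_{det}\ge t_{ev}$. For a sudden shutoff, the resulting time-of-flight (TOF) distribution of $x/t_{det}$ obeys
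\begin{equation}\label{tof}
|\tilde n_{\rm TOF}(s)-\tilde\rho(s)|\le s^2d(t_{ev})+\frac{|s|R}{t_{det}} .
\end{equation}
The two terms account for the finite 1D expansion and the finite free flight. For an array of tubes one averages the right-hand side, weighting each tube by its atom number.

A fixed, well-localized state eventually fermionizes faster than Eq.~(\ref{main1}) guarantees. Let $b(\lambda_1,\dots,\lambda_N)$ be its amplitude on the Bethe eigenstates, which is antisymmetric and normalized on $\mathbb R^N$ (see SI). The probability density of two rapidities at a small separation $r$ vanishes as $r^2$. The coefficient defines a rapidity-resolved contact,
\begin{equation}\label{contact}
{\cal C}(\lambda)=(N-1)\int\big|\tfrac12(\partial_2-\partial_1)b(\lambda,\lambda,\lambda_3,\dots,\lambda_N)\big|^2\,d\lambda_3\cdots d\lambda_N ,
\end{equation}
which is averaged over the ensemble for a mixed state. Our second result is that, {\it for every $N$, every $c\in(0,\infty]$, every initial state with $\langle x_1^4\rangle<\infty$, and every $s$,}
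\begin{equation}\label{main2}
\lim_{t\to\infty}t^3\big[\tilde n_t(s)-\tilde\rho(s)\big]
=\left(\frac{|s|^3}{3}+\frac{2s^2}{c}\right)\tilde{\cal C}(s).
\end{equation}
When integrated against any Schwartz function, the momentum distribution accordingly satisfies
\begin{equation}\label{main2k}
n_t(k)=\rho(k)+\frac1{t^3}\left(\frac13|\partial_k|^3-\frac2c\,\partial_k^2\right){\cal C}(k)+o(t^{-3}),
\end{equation}
where $|\partial_k|^3$ multiplies the Fourier transform by $|s|^3$. The wavefunction has corrections of relative order $1/t$~\cite{jukic08}, yet the momentum distribution has none of order $1/t$ or $1/t^2$. The $t^{-3}$ term is absent only if the derivative in Eq.~(\ref{contact}) vanishes on the whole plane $\lambda_1=\lambda_2$.

The two earlier $t^{-3}$ laws appear in Eq.~(\ref{main2}) at small $s$. The $s^2$ term corresponds to an interaction energy $V\simeq2\tilde{\cal C}(0)/(ct^3)$. The $|s|^3$ term corresponds to a tail $2\tilde{\cal C}(0)/(\pi t^3k^4)$, and the two agree with the contact relation $n_t\simeq cV/(\pi k^4)$~\cite{olshanii}. The full function ${\cal C}$ gives the distortion in the body of the distribution, where nearly all the atoms are. For the T-G ground state in any trap it is explicit. If $\bm\phi(\lambda)$ is the vector of occupied orbitals in momentum space, expanding the pair density $|\bm\phi(\lambda)|^2|\bm\phi(\mu)|^2-|\bm\phi(\lambda)^*\!\cdot\bm\phi(\mu)|^2$ about $\mu=\lambda$ gives $N{\cal C}=|\bm\phi|^2|\bm\phi'|^2-|\bm\phi^*\!\cdot\bm\phi'|^2$.

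For the T-G gas the cubic decay also holds as an inequality at finite times. Our third result is that, {\it for $c=\infty$, every $N$, every initial state with $\sigma_4^4=\langle x_1^4\rangle<\infty$, and all $s$ and $t>0$,}
\begin{equation}\label{main3}
|\tilde n_t(s)-\tilde\rho(s)|\le\frac43\,\frac{\sigma\sigma_4^2\,|s|^3}{t^3}.
\end{equation}
Two moments of the initial density profile thus bound the difference between the bosonic and fermionic distributions, at any temperature and after any quench.

These results assume a flat axial potential, and they control smoothed distributions rather than pointwise values. The bounds cover the worst case, so particular states can do better. For a T-G gas released from equilibrium in a harmonic trap, Eq.~(\ref{main1}) gives $d/\kappa^2\le(\omega_zt)^{-2}$. This is not yet small at $\omega_zt\approx1.4$, where Ref.~\cite{wilson} already saw a nearly fermionized profile. We have not shown that the $t^{-3}$ decay is uniform in $N$ at finite $c$. There our uniform statement is Eq.~(\ref{main1}).

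Because the exponent in Eq.~(\ref{main2k}) depends on neither the coupling nor the state, the leading error can be removed without knowing ${\cal C}$. The combination $(8n_{2t}-n_t)/7$ equals $\rho+o(t^{-3})$. Together with the error bar in Eq.~(\ref{twosided}), this may be useful in rapidity measurements at intermediate coupling, where exact simulations of the expansion are restricted to small atom numbers.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplemental Information}

We treat pure states $\Psi_t=e^{-iHt}\Psi_0$, and indicate the extension to mixtures at the end of each proof. We write $x_{jl}=x_j-x_l$ and $A\circ B=(AB+BA)/2$. The spaces $H^1$ and $H^2$ are the usual Sobolev spaces, and unlabeled norms are $L^2$ norms.

\subsection{Rapidity amplitudes}

Let $\Omega=\{x_1<\dots<x_N\}$ and $\Theta(\lambda)=\sum_{j<l}\arctan[(\lambda_l-\lambda_j)/c]$. We use the orthogonality and completeness of the Bethe states on the line~\cite{gaudin,heckman}, in the convention of Ref.~\cite{campbell}. The formula
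\begin{equation}\label{bethe}
\Psi(x)=(2\pi)^{-N/2}\int_{\mathbb R^N}G(\lambda)\,e^{i\lambda\cdot x}\,d\lambda,
\qquad G=e^{i\Theta}b,\qquad x\in\Omega,
\end{equation}
defines a unitary map from antisymmetric $b\in L^2(\mathbb R^N)$ onto symmetric $\Psi\in L^2(\mathbb R^N)$. It turns $H$ into multiplication by $|\lambda|^2/2$, and the total momentum into multiplication by $\sum_j\lambda_j$. Its inverse is
\begin{equation}\label{inverse}
b(\lambda)=\sum_P(-1)^Pe^{-i\Theta(P\lambda)}\hat\psi(P\lambda),
\end{equation}
where $P$ runs over permutations and $\hat\psi$ is the unitary Fourier transform of $\Psi1_\Omega$. For $c=\infty$ this is the Bose-Fermi mapping~\cite{girardeau}. The rapidity distribution is $\rho(\lambda_1)=\int|b|^2d\lambda_2\cdots d\lambda_N$.

Let $\Phi_0$ be the inverse Fourier transform of $G$ on all of $\mathbb R^N$, and let $\Phi_t$ be its free evolution. Then $\Psi_t=\Phi_t$ on $\Omega$. The free propagator gives the exact formula
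\begin{equation}\label{lens}
\Phi_t(x)=(it)^{-N/2}e^{i|x|^2/2t}\,G_t(x/t),
\end{equation}
where $G_t$ is the Fourier transform of $e^{i|x|^2/2t}\Phi_0$. By dominated convergence $G_t\to G$ in $L^2$. Since $|G|=|b|$ is symmetric, we recover the known limit
\begin{equation}\label{ballistic}
\lim_{t\to\infty}\langle e^{isx_1/t}\rangle_t=\tilde\rho(s).
\end{equation}
For noninteracting atoms the same argument gives the Fourier transform of the momentum distribution. If $G\in H^2$, then also $\|G_t\|_{H^2}=\|G\|_{H^2}$ and $G_t\to G$ in $H^2$.

\subsection{Virial identity}

Assume that $\sigma$ and $\kappa$ are finite. Let $W(x)$ be permutation symmetric, with bounded first and second derivatives and Lipschitz second derivatives. For $0\le c<\infty$,
\begin{align}
\frac{d}{dt}\langle W\rangle&=\sum_j\langle\partial_jW\circ p_j\rangle,\label{vir1}\\
\frac{d^2}{dt^2}\langle W\rangle&=\int\Big[\sum_{j,l}(\partial_j\partial_lW)\,\partial_j\Psi_t^*\,\partial_l\Psi_t
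+\tfrac14\nabla\Delta W\cdot\nabla|\Psi_t|^2\Big]dx
+c\sum_{j<l}\langle\delta(x_{jl})U_{jl}\rangle,\label{vir2}
\end{align}
where $U_{jl}=\frac12(\partial_j-\partial_l)^2W$.

To justify the contact term, replace $c\,\delta$ by a Gaussian $v_\eta$ of area $c$ and width $\eta$. The identities are then the standard ones for a smooth potential, with last term $-\sum_{j<l}\langle v_\eta'(x_{jl})(\partial_j-\partial_l)W\rangle$. By symmetry, $(\partial_j-\partial_l)W=x_{jl}U_{jl}+O(x_{jl}^2)$. For $\Psi,\Psi'\in H^1$, the function $r\mapsto\int\delta(x_{jl}-r)\Psi^*\Psi'dx$ is bounded and H\"older continuous of order $1/2$, with constants proportional to $\|\Psi\|_{H^1}\|\Psi'\|_{H^1}$. Hence, in norm as quadratic forms on $H^1$,
\[
v_\eta(x_{jl})\to c\,\delta(x_{jl}),\qquad -x_{jl}v_\eta'(x_{jl})\to c\,\delta(x_{jl}),\qquad x_{jl}^2|v_\eta'(x_{jl})|\to0 .
\]
The first limit implies resolvent convergence, so the regularized solutions converge to $\Psi_t$ in $L^2$. They are bounded in $H^1$ and their conserved energies converge, so they converge in $H^1$ as well. Their second moments in $x$ are bounded locally in time. We can therefore take $\eta\to0$ in the time-integrated identities. The right-hand sides are continuous in $t$ because $\Psi_t$ is continuous in $H^1$.

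For $c=\infty$ we apply the $c=0$ identities to the fermionic wavefunction. The quantities $|\Psi|^2$, $\Psi^*\partial_j\Psi$ and $\partial_j\Psi^*\partial_l\Psi$ are unchanged by the mapping, so Eqs.~(\ref{vir1}) and (\ref{vir2}) hold without the contact term.

The weight $W=|x|^2$ is reached by smooth truncation. This shows that $x_1\Psi_t$ is continuous in $L^2$, that $\sqrt{X(t)}\le\sigma+\kappa|t|$, and that
\begin{equation}\label{Xdd}
\ddot X=2\langle p_1^2\rangle+2V,\qquad \kappa^2=\langle p_1^2\rangle+2V .
\end{equation}
Define
\begin{equation}
J_j=x_j-tp_j,\qquad I(t)=\|J_1\Psi_t\|^2,\qquad K(t)=I+2t^2V=X-t\dot X+\kappa^2t^2 .
\end{equation}
Then $K(0)=\sigma^2$, and Eq.~(\ref{Xdd}) gives
\begin{equation}\label{pc}
\dot K=2tV,\qquad \frac{d}{dt}\frac Kt=-\frac I{t^2},\qquad
\frac{d}{dt}\frac K{t^2}=-\frac{2(I+t^2V)}{t^3}.
\end{equation}
This is the many-body form of the pseudoconformal law~\cite{ginibre}. The equality in Eq.~(\ref{twosided}) also follows from Eq.~(\ref{Xdd}).

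\subsection{Comparison with free flight}

Here we prove Eq.~(\ref{twosided}). We follow two gases from the same state at time $t$, one with interactions and one without. Their scaled densities tend to $\rho$ and $n_t$, respectively. Observables built from $x/t$ and $p-x/t$ are familiar from $N$-body scattering theory~\cite{graf,derezinski}. The point here is an exact equation whose source term can be integrated using Eq.~(\ref{pc}).

(i) Let $E_q=e^{iqx_1}$ and $A(q,\tau)=\langle E_q\rangle_\tau$. Taking $W=N^{-1}\sum_je^{iqx_j}$ in Eqs.~(\ref{vir1}) and (\ref{vir2}) gives
\begin{equation}
\partial_\tau A=iq\langle E_q\circ p_1\rangle,\qquad
\partial_\tau^2A=-q^2\big[\langle p_1E_qp_1\rangle+V_q\big]-\frac{q^4}{4}A,
\end{equation}
where $V_q=(c/N)\sum_{j<l}\langle\delta(x_{jl})e^{iqx_j}\rangle$ obeys $|V_q|\le V$. We also have
\[
\partial_q^2A=-\langle x_1^2E_q\rangle,\qquad
\partial_q\partial_\tau A=i\langle E_q\circ p_1\rangle-q\langle(x_1E_q)\circ p_1\rangle .
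\]

(ii) Fix $s\ne0$, set $u=1/\tau$ and $q=su$, and define $a(u)=A(su,1/u)$. By the chain rule,
\[
a'=s\,\partial_qA-\tau^2\partial_\tau A,\qquad
a''=s^2\partial_q^2A-2s\tau^2\partial_q\partial_\tau A+\tau^4\partial_\tau^2A+2\tau^3\partial_\tau A .
\]
The terms $\langle E_q\circ p_1\rangle$ cancel in $a''$, and we obtain
\begin{equation}\label{ode}
a'=is\langle E_q\circ J_1\rangle,\qquad
a''+\frac{s^4}{4}a=-s^2S,\qquad
S=\langle J_1E_qJ_1\rangle+\tau^2V_q .
\end{equation}
Since $|E_q|=1$, the source obeys $|S|\le I(\tau)+\tau^2V(\tau)$.

(iii) Let $a_0$ and $S_0$ be the same quantities for bosons that start in $\Psi_t$ at time $t$ and then move freely. Free motion conserves $I$, so $|S_0|\le I(t)$. The values of $a$ and $a'$ depend only on the instantaneous state, so $a-a_0$ and its derivative vanish at $u=1/t$. For $0<u<1/t$, Eq.~(\ref{ode}) gives
\begin{equation}
a(u)-a_0(u)=-s^2\int_u^{1/t}\frac{\sin[s^2(u'-u)/2]}{s^2/2}\,\big[S(u')-S_0(u')\big]\,du' .
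\end{equation}

(iv) The fraction in the integrand is at most $u'$ in absolute value. As $u\to0$, Eq.~(\ref{ballistic}) gives $a\to\tilde\rho(s)$ and $a_0\to\tilde n_t(s)$. Using the last identity in Eq.~(\ref{pc}) and $K\ge0$,
\begin{equation}\label{dK}
\frac{|\tilde n_t(s)-\tilde\rho(s)|}{s^2}
\le\int_t^\infty\frac{I(\tau)+\tau^2V(\tau)+I(t)}{\tau^3}\,d\tau
\le\frac{K(t)+I(t)}{2t^2}=V(t)+\frac{I(t)}{t^2}.
\end{equation}
This is the upper bound in Eq.~(\ref{twosided}). In particular, $d\le K/t^2$.

(v) The distributions $n_t$ and $\rho$ have the same mean, and their second moments are $\kappa^2-2V$ and $\kappa^2$. Hence $[\tilde n_t(s)-\tilde\rho(s)]/s^2\to V$ as $s\to0$, which is the lower bound. The inequality $|e^{iy}-1-iy|\le y^2/2$ also gives $d\le\kappa^2$ at all times.

Step (v) applies unchanged to mixtures, and Eq.~(\ref{dK}) can be averaged over an ensemble.

\subsection{Energy in the comoving frame}

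Here we prove Eqs.~(\ref{main1}) and (\ref{tof}) by bounding $K$.

The first bound follows the argument used for the nonlinear Schr\"odinger equation~\cite{tsutsumi}. Since $2V\le\kappa^2$, Eq.~(\ref{pc}) gives $K(t)\le\sigma^2+\kappa^2t^2/2$. At $t_0=\sqrt2\sigma/\kappa$ this reads $K(t_0)/t_0\le\sqrt2\sigma\kappa$. Because $K/t$ does not increase,
\begin{equation}\label{Klin}
K(t)\le\sqrt2\,\sigma\kappa\,t\qquad(t\ge t_0).
\end{equation}
For $t\le t_0$ we use $d\le\kappa^2\le\sqrt2\sigma\kappa/t$ instead. This proves the first entry in Eq.~(\ref{main1}).

The second entry follows from
\begin{equation}\label{KR}
K(t)\le R^2\qquad(t\ge0).
\end{equation}
For $c=\infty$, $K=\sigma^2$ is constant. For finite $c$ we use a convex pair weight, as in Lavine's commutator estimates~\cite{lavine} and in interaction Morawetz inequalities~\cite{planchon,grillakis}. We match its range to the 1D scattering length.

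(i) Set $\ell=2/c$ and $W=\sum_{j<l}h(x_{jl})$, where $h(0)=h'(0)=0$ and $h''(r)=g(r)=e^{-|r|/\ell}$. Then
\begin{equation}\label{hbounds}
|h'|\le\ell,\qquad 0\le rh'-h\le\ell^2 .
\end{equation}
The integral in Eq.~(\ref{vir2}) splits into a sum over pairs. For one pair, write $\Psi_t=\varphi(r)$ as a function of $r=x_{jl}$, with the center of the pair and all other coordinates fixed. Its contribution is
\begin{equation}
\int\big[4g|\varphi'|^2+g'(|\varphi|^2)'\big]dr
=4\int g\,\Big|\varphi'-\frac{{\rm sgn}\,r}{2\ell}\varphi\Big|^2dr-\frac2\ell|\varphi(0)|^2 .
\end{equation}
To check this, expand the square and use $g'=-g\,{\rm sgn}(r)/\ell$ and $g''=g/\ell^2-(2/\ell)\delta(r)$. On the plane $x_j=x_l$ we have $U_{jl}=2+\sum_{m\ne j,l}g(x_{jm})\ge2$. Therefore
\begin{equation}\label{mor}
\frac{d^2}{dt^2}\langle W\rangle\ge\Big(2c-\frac2\ell\Big)\sum_{j<l}\langle\delta(x_{jl})\rangle=NV .
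\end{equation}

(ii) Define $B=N^{-1}\big(t\frac{d}{dt}\langle W\rangle-\langle W\rangle\big)$. Equations~(\ref{mor}) and (\ref{pc}) give $\dot B\ge tV=\dot K/2$, so
\begin{equation}\label{KB}
K(t)-\sigma^2\le2B(t)-2B(0).
\end{equation}

(iii) Let $\nu$ be a unit vector whose components, in increasing order, are $\nu_{(j)}$. Then
\[
\nu\cdot\nabla W\le\ell\sum_{j<l}|\nu_j-\nu_l|=\ell\sum_j(2j-N-1)\nu_{(j)}\le\ell\sqrt{N(N^2-1)/3}.
\]
Thus $|\nabla W|\le\beta\sqrt N$, with $\beta=\ell\sqrt{(N^2-1)/3}$. By Eq.~(\ref{vir1}),
\[
NB=\langle x\cdot\nabla W-W\rangle-\sum_j\langle\partial_jW\circ J_j\rangle .
\]
The first term lies between $0$ and $\ell^2N(N-1)/2$ by Eq.~(\ref{hbounds}). The second is at most $N\beta\sqrt I$ in absolute value, by the Cauchy-Schwarz inequality. Hence $B(t)\le\ell^2(N-1)/2+\beta\sqrt{K(t)}$ and $-B(0)\le\beta\sigma$.

(iv) Inserting these bounds in Eq.~(\ref{KB}) gives $(\sqrt K-\beta)^2\le(\sigma+\beta)^2+\ell^2(N-1)$. Since $N^2+3N-4\le25N^2/16$,
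\[
\sqrt K\le\sigma+\beta+\sqrt{\beta^2+\ell^2(N-1)}\le\sigma+\frac{9\ell N}{4\sqrt3}\le\sigma+\frac{3N}{c}.
\]
This proves Eq.~(\ref{KR}), and with it Eq.~(\ref{main1}).

For Eq.~(\ref{tof}), take $t=t_{ev}$ in the previous subsection, so that $\tilde n_{\rm TOF}(s)=a_0(1/t_{det})$. Equation~(\ref{ode}) gives $|a_0'|\le|s|\sqrt{I(t_{ev})}\le|s|R$. Hence $\tilde n_{\rm TOF}(s)$ differs from $a_0(0^+)=\tilde n_{t_{ev}}(s)$ by at most $|s|R/t_{det}$.

For a mixture we average the pure-state bounds. By the Cauchy-Schwarz inequality, the averages of $\sigma\kappa$, $R$ and $R^2$ do not exceed their values for the mixture.

\subsection{Leading correction at long times}

Here we prove Eqs.~(\ref{main2}) and (\ref{main2k}). The calculation is a dynamical counterpart of the short-distance expansion of Ref.~\cite{olshanii}, with $s/t$ as the small parameter. If $\langle x_1^4\rangle<\infty$, then $\hat\psi\in H^2$. The derivatives of $\Theta$ are bounded, so Eq.~(\ref{inverse}) shows that $b$ and $G$ are in $H^2$, with $\|G\|_{H^2}^2\le C(1+\langle x_1^4\rangle)$. Constants $C$ in this subsection depend only on $N$ and $c$. We take $s>0$, since negative $s$ follows by conjugation, and set $\epsilon=s/t$.

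(i) Let $x^\uparrow$ denote $x$ sorted in increasing order, and let $\bm e_j$ be the $j$th unit vector. The operator $e^{isp_j}$ translates $\Psi_t$, while multiplication by $e^{is\lambda_j}$ translates $\Phi_t$. Bose symmetry and the unitarity of Eq.~(\ref{bethe}) give
\begin{align*}
\tilde n_t(s)&=(N-1)!\sum_j\int_\Omega\Phi_t^*(x)\,\Phi_t\big((x+s\bm e_j)^\uparrow\big)\,dx,\\
\tilde\rho(s)&=(N-1)!\sum_j\int_\Omega\Phi_t^*(x)\,\Phi_t(x+s\bm e_j)\,dx .
\end{align*}
The integrands differ only when the translation carries an atom past its neighbor. We insert Eq.~(\ref{lens}), whose Gaussian phase is unchanged by sorting. With $v=x/t$ and $w=v+\epsilon\bm e_j$,
\begin{equation}\label{exact}
\tilde n_t(s)-\tilde\rho(s)=(N-1)!\sum_{j=1}^{N-1}\int_{\Sigma_j}e^{is(v_j+\epsilon/2)}\,G_t^*(v)\big[G_t(w^\uparrow)-G_t(w)\big]\,dv,
\end{equation}
where $\Sigma_j=\{v\in\Omega:v_{j+1}-v_j<\epsilon\}$.

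(ii) Fix $j$ and write $v=(y,r)$. Here $r=v_{j+1}-v_j$, and $y$ consists of $\bar v=(v_j+v_{j+1})/2$ and the other coordinates. The function $[i(\lambda_{j+1}-\lambda_j)/c-1]G$ is odd under $\lambda_j\leftrightarrow\lambda_{j+1}$. This gives the contact condition $\Phi_t=c^{-1}(\partial_{j+1}-\partial_j)\Phi_t$ on the whole plane $x_j=x_{j+1}$. The Gaussian phase in Eq.~(\ref{lens}) has no normal derivative there, so
\begin{equation}\label{robin}
G_t(y,0)=\frac{2}{ct}\,\partial_rG_t(y,0).
\end{equation}
This holds first for smooth, compactly supported $b$, and then for all $b\in H^2$ by continuity of traces.

(iii) As a function of $r$ with values in $L^2(dy)$, $\partial_rG_t$ is bounded and H\"older continuous of order $1/2$, with constants $C\|G\|_{H^2}$. Integrating from $r=0$ and using Eq.~(\ref{robin}), we find
\begin{equation}\label{slab}
\int_{|r|\le\epsilon}|G_t|^2dv\le C\,\frac{s(s+1/c)^2}{t^3}\,\|G\|_{H^2}^2
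\end{equation}
for all $s,t>0$. Moreover $\partial_rG_t(\cdot,0)$ converges in $L^2(dy)$ to $D=\partial_rG(\cdot,0)$. At fixed $s$, therefore,
\begin{equation}\label{lin}
G_t(\cdot,r)=\Big(r+\frac2{ct}\Big)D+o(1/t)
\end{equation}
in $L^2(dy)$, uniformly for $|r|\le\epsilon$. Since $b$ vanishes at $r=0$, we have $|D|=|\partial_rb(\cdot,0)|$.

(iv) For $v\in\Sigma_j$, let $w^\times$ be $w$ with its entries $j$ and $j+1$ exchanged. The points $v$, $w$, $w^\times$ and $w^\uparrow$ all lie in the slab $|r|\le\epsilon$. For the last one this holds because $w^\uparrow_j=v_{j+1}$ and $w^\uparrow_{j+1}\le v_j+\epsilon$. The map $v\mapsto w^\uparrow$ consists of at most $N$ pieces, each a translation followed by a permutation. Equations~(\ref{exact}) and (\ref{slab}) and the Cauchy-Schwarz inequality then give
\begin{equation}\label{dom}
t^3|\tilde n_t(s)-\tilde\rho(s)|\le C\,s(s+1/c)^2\,\|G\|_{H^2}^2 .
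\end{equation}

(v) We have $w^\uparrow=w^\times$ unless a third atom is crossed, which requires $|v_{j+2}-\bar v|<\epsilon$. The integral of $|D|^2$ over these $y$ tends to zero. By Eq.~(\ref{lin}), the norm of $G_t(v)$ on this part of $\Sigma_j$ is $o(t^{-3/2})$. The norms of $G_t(w^\uparrow)$ and $G_t(w^\times)$ are $O(t^{-3/2})$ by Eq.~(\ref{slab}). Replacing $w^\uparrow$ by $w^\times$ in Eq.~(\ref{exact}) therefore changes it by $o(t^{-3})$.

(vi) The points $w$ and $w^\times$ have relative coordinates $r-\epsilon$ and $\epsilon-r$, and both have $\bar v$ shifted by $\epsilon/2$. Translations are continuous in $L^2$, so Eq.~(\ref{lin}) gives
\[
G_t(w^\times)-G_t(w)=2(\epsilon-r)D(y)+o(1/t).
\]
The range of $y$ tends to the face $F_j=\{v_1<\dots<v_{j-1}<\bar v<v_{j+2}<\dots<v_N\}$, and the phase tends uniformly to $e^{is\bar v}$. The integral over $r$ is
\begin{equation}
\int_0^\epsilon2(\epsilon-r)\Big(r+\frac2{ct}\Big)dr=\frac1{t^3}\Big(\frac{s^3}{3}+\frac{2s^2}{c}\Big).
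\end{equation}
Together, the faces cover every position of $\bar v$ among $N-2$ ordered variables. By the antisymmetry of $b$,
\[
(N-1)!\sum_j\int_{F_j}e^{is\bar v}|\partial_rb|^2dy=\tilde{\cal C}(s).
\]
This proves Eq.~(\ref{main2}).

Equation~(\ref{dom}) allows us to use dominated convergence, both in $s$, which gives Eq.~(\ref{main2k}), and over the members of a mixture.

\subsection{The T-G limit}

Here we prove Eq.~(\ref{main3}). For $c=\infty$, $\Phi_t$ is the normalized free-fermion wavefunction and $\Psi_t=\Phi_t\prod_{j<l}{\rm sgn}(x_l-x_j)$. Let $\chi=e^{-i|x|^2/2t}\Phi_t$. By Eq.~(\ref{lens}), $\chi$ is an antisymmetric function in $H^2$, with
\begin{equation}\label{chinorm}
\|\partial_1\chi\|=\sigma/t,\qquad\|\partial_1^2\chi\|=\sigma_4^2/t^2 .
\end{equation}

Take $s>0$, fix $x_2,\dots,x_N$, and write $f(x)=\chi(x,x_2,\dots,x_N)$. For almost every such choice, $f\in H^2(\mathbb R)$ and $f$ vanishes at $x_2,\dots,x_N$. The products $\Psi_t^*(x)\Psi_t(x+s\bm e_1)$ and $\Phi_t^*(x)\Phi_t(x+s\bm e_1)$ differ at most by a sign. They can differ only when $x_1$ lies in the set $Y$ of points $x$ for which $(x,x+s)$ contains another atom. Hence
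\begin{equation}\label{TGdiff}
|\tilde n_t(s)-\tilde\rho(s)|\le\int dx_2\cdots dx_N\int_Y\big(|f(x)|^2+|f(x+s)|^2\big)\,dx .
\end{equation}

The points $x_2,\dots,x_N$ cut the line into intervals $\Gamma$. On a bounded interval, the real and imaginary parts of $f'$ each have a zero, by Rolle's theorem. On an unbounded one they tend to zero. In either case
\[
M_\Gamma\equiv\sup_\Gamma|f'|^2\le2\int_\Gamma|f'||f''|\,dx .
\]
Every point of $Y$ is within $s$ of the right end of its interval, and every point of $Y+s$ is within $s$ of the left end of its interval. At distance $z$ from an end, $|f|^2\le M_\Gamma z^2$. The inner integral in Eq.~(\ref{TGdiff}) is therefore at most
\[
\frac{2s^3}{3}\sum_\Gamma M_\Gamma\le\frac{4s^3}{3}\int_{\mathbb R}|f'||f''|\,dx .
\]
The number of intervals has dropped out. Integrating over $x_2,\dots,x_N$ and using the Cauchy-Schwarz inequality with Eq.~(\ref{chinorm}) gives Eq.~(\ref{main3}). A second use of that inequality extends it to mixtures.

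\subsection{Optimality of the two powers}

We first show that no bound uniform in $N$ and $c$ can decay faster than $1/t$. Given $t\ge3$, choose $N\ge10^4t$ and $c=1/N$, and place all atoms in the real Gaussian orbital with $\sigma=1$. Then $\kappa^2=\frac14+(1-1/N)/(2\sqrt\pi)$, so $\frac12\le\kappa\le1$ and $t\ge t_0$. Equation~(\ref{Klin}) gives $I(t)\le\sqrt2\,t$, and $\sqrt{X(t)}\le1+t\le4t/3$. Let $\xi=1/100$, and let $\Pi$ be the probability that $|x_{12}|\le\xi$ at time $t$.

By Chebyshev's inequality, at least $3N/4$ atoms lie in $|x|\le8t/3$ on average. Cover this interval by $M\le6t/\xi$ disjoint cells of length $\xi$, with occupations $m_i$. By convexity,
\[
N^2\Pi\ge\Big\langle\sum_im_i(m_i-1)\Big\rangle\ge\frac{(3N/4)^2}{M}-N,
\qquad\text{so}\qquad \Pi\ge\frac{3\xi}{32t}-\frac1N .
\]
On the other hand, $f=e^{-i|x|^2/2t}\Psi_t$, as a function of $x_1$, obeys $|f(x_1)|^2\le2|f(x_2)|^2+2|x_{12}|\int|f'|^2dx$. Integration gives
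\[
\Pi\le4\xi\langle\delta(x_{12})\rangle+2\xi^2I/t^2\le4\xi\langle\delta(x_{12})\rangle+2\sqrt2\,\xi^2/t .
\]
Together these imply $\langle\delta(x_{12})\rangle\ge0.013/t$. By Eq.~(\ref{twosided}),
\begin{equation}
d(t)\ge V(t)=\frac{N-1}{2N}\langle\delta(x_{12})\rangle\ge\frac1{200t}\ge\frac{\sigma\kappa}{200t}.
\end{equation}

We next show that, at fixed $N$ and $c$, no bound that is uniform over states of bounded $\sigma$ and $\kappa$ can decay faster than $1/t^2$. Take a smooth, compactly supported $b$ with ${\cal C}\ne0$. By Eq.~(\ref{main2}), evolving it for long enough yields a state $|\phi\rangle$, with finite energy and fourth moment, for which $\alpha=\tilde n(s_0)-\tilde\rho(s_0)$ is nonzero at some $s_0$. Given $t\ge1$, prepare the mixture
\[
(1-t^{-2})\,|\phi\rangle\langle\phi|+t^{-2}\,e^{iHt}|\phi\rangle\langle\phi|e^{-iHt}.
\]
It has $\kappa=\kappa_\phi$ and $\sigma^2\le\sigma_\phi^2+(\sigma_\phi+\kappa_\phi t)^2/t^2$, which is bounded in $t$. After a time $t$, the second component has returned to $|\phi\rangle$ and contributes $\alpha/t^2$ to $\tilde n_t(s_0)-\tilde\rho(s_0)$. The first contributes $O(t^{-3})$ by Eq.~(\ref{dom}). Along this family, $\liminf t^2d(t)\ge|\alpha|/s_0^2>0$.

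\end{document}
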